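\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Ends}{\mathcal{E}}
\newcommand{\plog}{(\log n)^{O(1)}}

\title{The complexity of deciding local testability of tree languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place and Segoufin proved that one can decide whether a regular tree language
is locally testable, by a procedure whose running time is a tower of several
exponentials. We show that over binary trees the problem can be solved in
quasi-polynomial time from a deterministic bottom-up automaton. Under the
Exponential Time Hypothesis it cannot be solved in time $n^{o(\log n)}$. For
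nondeterministic automata it is EXPTIME-complete. We also show that no finite
set of guarded closure properties characterizes the class.
\end{abstract}

\section{Introduction}

A common way of measuring our understanding of a logic over trees is to ask for
an algorithm recognizing the regular languages that it defines. The cost of the
algorithm matters too. When a class is described by a few closure properties,
these can often be checked on an automaton in polynomial time. When the only
algorithm is an exhaustive search, we still do not know what keeps a language
out of the class.

The class LT of \emph{locally testable} languages has been in the second
situation. These are the languages defined by the neighborhood of the root and
by the set of neighborhoods occurring in the tree, for some fixed radius. Over
words, LT is characterized by two identities~\cite{BS73,McN74} and can be
recognized in polynomial time from a deterministic automaton~\cite{KMM91}. Over
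trees, Place and Segoufin~\cite{PS11} proved that it is decidable. They isolated
four necessary closure properties, together called \emph{tameness}, and used
them to bound the radius by a double exponential. Their algorithm then searches
through all languages of that radius, which takes a tower of several
exponentials. They showed that tameness is not sufficient, and asked for a
characterization by finitely many conditions of the same kind, with a faster
algorithm as the expected benefit.

We bring the running time down to $2^{\plog}$, where $n$ is the size of a
deterministic automaton. Under the Exponential Time Hypothesis (ETH), only the
exponent of the logarithm can be improved: there is no algorithm running in time
$n^{o(\log n)}$. The languages used for this lower bound also show,
unconditionally, that no finite list of conditions in the style of tameness
characterizes LT. All results concern binary trees.

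The algorithm does not compute a radius. It looks for a \emph{witness}: an
acyclic graph having two unfoldings that use the same edges, one accepted and
the other rejected. A small automaton can remember little about the way a
subtree is connected to the rest of the tree. We deduce that a smallest witness
has polylogarithmic width, which allows dynamic programming. The passage from
small memory to small width is probabilistic. It uses the theory of negative
dependence of Borcea, Br\"and\'en and Liggett~\cite{BBL09}.

\paragraph{Other related work.}
When neighborhoods may be counted up to a threshold, one obtains the larger
class LTT. Benedikt and Segoufin~\cite{BS09} characterized it by closure
properties and decided it in polynomial time. Under ETH the smaller class is
therefore the harder one. For the idempotent variant of LT over unranked trees,
finitely many conditions do suffice~\cite{PS11}. Straubing~\cite{Str18} recast
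that case in terms of forest categories. We know of no earlier improvement on
the algorithm of~\cite{PS11} for ranked trees.

\paragraph{Organization of the paper.}
Section~\ref{s:not} fixes notation and states the results.
Section~\ref{s:nec} recalls tameness and introduces witnesses.
Section~\ref{s:dec} gives the algorithm, assuming a structural proposition that
is proved in Sections~\ref{s:min} and~\ref{s:net}. The lower bounds are in
Section~\ref{s:low}.

\section{Notations and preliminaries}\label{s:not}

\paragraph{Trees.}
Trees are finite and labeled by a finite alphabet, and every node has zero or
two ordered children. A \emph{tree with $r$ ports} has $r$ numbered unlabeled
leaves, at which other trees can be substituted. A \emph{context} is a tree with
one port. It is \emph{empty} if it consists of the port alone. Substitution in a
context is written as concatenation.

\paragraph{Types.}
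The \emph{$k$-type} of a node is its subtree truncated at depth $k$. We write
$t\sim_k t'$ if the roots of $t$ and $t'$ have the same $k$-type. We write
$t\simeq_k t'$ if moreover the same $k$-types occur in both trees. A language is
in LT if, for some $k$, it is a union of $\simeq_k$-classes.

\paragraph{Regular languages.}
Unless stated otherwise, the input is a complete deterministic bottom-up
automaton $\Aut$ of size $n\geq2$, whose alphabet is part of the input. It has
at most $n$ states, and we may assume that it is minimal. Its language is $L$.
The \emph{value} of a tree is $1$ if the tree is in $L$, and $0$ otherwise.
We write $\log$ for the logarithm in base two.

\paragraph{The problem.}
We ask how fast one can decide whether $L$ is in LT.

\begin{thm}\label{t:upper}
Whether $L$ is in LT can be decided in deterministic time $2^{\plog}$.
\end{thm}

ETH~\cite{IP01} implies that satisfiability of 3-CNF formulas with $N$ variables
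cannot be decided in time $2^{o(N)}$.

\begin{thm}\label{t:lower}
Under ETH, whether $L$ is in LT cannot be decided in time $n^{o(\log n)}$.
\end{thm}

\begin{cor}\label{c:nta}
For languages given by nondeterministic automata, membership in LT is
EXPTIME-complete.
\end{cor}

The statement on finite sets of conditions is Theorem~\ref{t:rules}.

The proof of Theorem~\ref{t:upper} has three steps. We first show that a tame
language is outside LT exactly when it has a witness. We then show that a
smallest witness is narrow. Finally we search through the narrow graphs. One of
the two unfoldings of a narrow witness may still be too wide for the search to
evaluate it. In that case the search uses its width as the evidence that $L$ is
not in LT.

\section{Necessary conditions}\label{s:nec}

\paragraph{Guarded operations.}
The \emph{$k$-guarded operations} of~\cite{PS11} are the following, where $C$ is
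any tree with the appropriate number of ports.
\[
\begin{array}{lll}
\text{horizontal swap} & C(s,s')\leftrightarrow C(s',s) & \text{if } s\sim_k s',\\
\text{horizontal transfer} & C(s,s,s')\leftrightarrow C(s,s',s') & \text{if } s\sim_k s',\\
\text{vertical swap} & C\Delta_1\Delta_2s\leftrightarrow C\Delta_2\Delta_1s &
   \text{if } \Delta_1\Delta_2s\sim_k\Delta_2s\sim_k s,\\
\text{vertical stutter} & C\Delta\Delta s\leftrightarrow C\Delta s & \text{if } \Delta s\sim_k s.
\end{array}
\]
The language $L$ is \emph{$k$-tame} if they all preserve values, and \emph{tame}
if it is $k$-tame for some $k$. We use three results of Place and Segoufin.

\begin{fact}[{\cite[Proposition~3.1, Lemmas~4.3 and~4.5]{PS11}}]\label{f:ps}
Every language in LT is tame. If $L$ is $k$-tame, then the following hold.
\begin{enumerate}[(a)]
\item Suppose that $s\sim_k s'$ and that every $(k+1)$-type of $s$ or of $s'$
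  occurs in $Cs$ at a node outside $s$. Then $Cs$ and $Cs'$ have the same value.
\item Suppose that $\Delta s\sim_k s$ and $C\Delta s\simeq_{k+1}Cs$. Then
  $C\Delta s$ and $Cs$ have the same value.
\end{enumerate}
\end{fact}

The next lemma is stated in~\cite[Section~7]{PS11} as a consequence of the
methods of~\cite{BS09}. We include a proof because our running time depends on
it.

\begin{lem}\label{l:tame}
Tameness is decidable in polynomial time.
\end{lem}

\begin{proof}
Call $L$ \emph{weakly $k$-tame} if values are preserved by the $k$-guarded
horizontal operations, and by the $k$-guarded vertical operations in which
$\Delta,\Delta_1,\Delta_2$ have their port at depth greater than $k$.

We first decide whether this holds for some $k$. A violation is described by the
states of $s,s'$ and the action of $\Delta,\Delta_1,\Delta_2$ on at most two
states each. There are polynomially many descriptions. For each of them, the
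existence of a $C$ separating the two sides is a reachability question in
$\Aut\times\Aut$. It remains to test whether, for every $k$, there are at most
three trees or contexts with the prescribed behaviors that agree, and have no
port, down to depth $k$. Let $R_k$ be the set of tuples of behaviors realized in
this way. These sets decrease, have polynomial size, and $R_{k+1}$ is obtained
from $R_k$ by applying a common letter in all coordinates. So their limit is
computable in polynomial time.

Now let $L$ be weakly $k$-tame, with $k\geq1$. We show that it is $k'$-tame for
$k'=(2n+1)k$. Suppose that $\Delta s\sim_{k'}s$, where $\Delta$ is nonempty and
has its port at depth at most $k$. Then $s\sim_{k'}\Delta^{2n}s$. Hence
$s=\Delta_1\cdots\Delta_{2n}s'$, where each $\Delta_i$ has the same labeled path
to its port as $\Delta$, and corresponding side subtrees have the same $k$-type.

Fix a side position. Among the $2n$ subtrees at this position, make those with
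the same state equal. By horizontal swaps, put a copy of each of them in
$\Delta_{n+1}\cdots\Delta_{2n}$. By horizontal transfers, replace those of
$\Delta_1,\dots,\Delta_n$ with the side subtree of $\Delta$. Doing this at every
position turns $C\Delta s$ and $C\Delta\Delta s$ into $C\Delta^{n+1}s''$ and
$C\Delta^{n+2}s''$. The states of the trees $\Delta^js''$ are periodic from
$j=n$ on. By stutter of $\Delta^i$ and minimality of $\Aut$, the period divides
every large $i$, so it is $1$. Thus all $k'$-guarded stutters preserve values.
For a $k'$-guarded vertical swap, first stutter both contexts to their
$(k+1)$-st powers, then swap them, then undo the stutters.
\end{proof}

\paragraph{Witnesses.}
A \emph{scheme} is a finite directed acyclic multigraph with a root from which
every vertex is reachable. Its vertices are of two kinds.
\begin{itemize}
\item A \emph{gate} has $r\leq2$ ordered outgoing edges and is labeled by a tree
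  with $r$ ports. A gate with $r=0$ is a \emph{constant}.
\item A \emph{choice} has at least one outgoing edge and is labeled by a
  \emph{guard}: a nonempty context whose action on the states of $\Aut$ is
  idempotent.
\end{itemize}
A \emph{run} is a tree obtained by unfolding the scheme from its root, following
all outgoing edges at each visit of a gate and exactly one at each visit of a
choice. The nodes of a run are called \emph{visits}. By acyclicity, no visit is
below another visit of the same vertex. Composing the labels turns a run into an
ordinary tree, so runs have values and subruns have states. A run is \emph{full}
if it uses every edge of the scheme. A \emph{witness} is a scheme having two
full runs with different values.

Replacing a guard by one of its powers changes no state. So, for any given $l$,
we may assume that all guards have their port at depth greater than $l$. By
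induction, the $l$-type at the root of a subrun then depends only on the vertex
where it starts. Consequently:
\begin{quote}
$(*)$ The $(l+1)$-types of the nodes contributed by a visit depend only on the
vertex visited and, for a choice, on the edge taken.
\end{quote}

\begin{prop}\label{p:char}
$L$ is in LT iff it is tame and has no witness.
\end{prop}

The insertion of loops below comes from~\cite[Proposition~4.2]{PS11}, and the
use of idempotents from the delay theorem over words~\cite{Str85}. The
additional work is in making the graph acyclic.

\begin{proof}
By $(*)$, a witness yields for every $l$ two $\simeq_l$-equivalent trees with
different values. With Fact~\ref{f:ps}, this shows that the conditions are
necessary.

Conversely, assume that $L$ is $k$-tame and not in LT. Let $\beta$ be the number
of $k$-types, and take $t\simeq_{\beta+k+2}t'$ with different values. Call a
$k$-type \emph{recurrent} if two non-root nodes on one branch of $t$ or of $t'$
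have this type. Cut both trees at all non-root nodes of recurrent type. A
\emph{piece} is one of the resulting trees with ports, together with the
$k$-types of its ports and the $k$-type of its root, called its \emph{head}. The
piece at the root of the whole tree is kept distinct from all others.

Pieces have depth at most $\beta+1$, so a piece is determined by the
$(\beta+k+1)$-type of its root. Hence $t$ and $t'$ have the same root piece and
the same set of other pieces. All trees and contexts in this proof are assembled
from these pieces by matching heads with ports. In such a tree, every piece has
its head as root $k$-type, and so it always contributes the same $(k+1)$-types.

Draw an arrow from the head of each non-root piece to the type of each of its
ports. Every recurrent type lies on a cycle. We call the strongly connected
components of this graph simply \emph{components}. A port is \emph{inner} if its
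type is in the component of the head of its piece, and a piece is \emph{inner}
if it has an inner port. A component $\Gamma$ \emph{frees} a type $\tau$ if some
piece with head in $\Gamma$ has an inner port, and another port from whose type
$\tau$ is reachable in zero or more steps. A type is \emph{free} if some
component frees it. Types reachable from a free type are free, and a piece with
a non-free head has at most one inner port.

In each component $\Gamma$ fix a type $\tau_\Gamma$. For $\tau\in\Gamma$ fix a
context $I_\tau$ leading from $\tau$ at its root to $\tau_\Gamma$ at its port, a
context $O_\tau$ from $\tau_\Gamma$ to $\tau$, and a tree $s_\tau$ of type
$\tau$. Fix also a nonempty context $E_\Gamma$ from $\tau_\Gamma$ to
$\tau_\Gamma$ containing every piece that occurs in some such context. Taking a
power, we make $E_\Gamma$ a guard. It contains every piece whose head is freed
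by $\Gamma$.

We define the \emph{kept} pieces and the \emph{entries} of $t$ from the top. The
root piece is kept. The ports of a kept piece are entries. From an entry of
non-free type, follow inner ports down to the first piece that is not inner;
this piece is kept. A path from the root to a non-free type meets no free type
and leaves inner pieces only by inner ports. So, apart from the root piece, the
kept pieces are exactly the non-inner pieces with a non-free head.

Every free type $\tau$ is freed by the component of some entry. Indeed, choose a
topmost component $\Gamma$ among those freeing $\tau$, and a topmost non-root
node $x$ with type in $\Gamma$. If the path to $x$ met a free type before $x$,
or left an inner piece by a non-inner port, then a component strictly above
$\Gamma$ would free $\tau$. So $x$ is an entry.

We now transform $t$ in three steps that preserve its value.
\begin{enumerate}[(1)]
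\item Above each entry, of type $\tau\in\Gamma$, insert $I_\tau E_\Gamma O_\tau$.
  No new piece appears, so Fact~\ref{f:ps}(b) applies.
\item At each entry of free type $\tau$, replace the original subtree by
  $s_\tau$. All pieces involved have free heads. They therefore occur in the
  contexts inserted in step~(1), and Fact~\ref{f:ps}(a) applies.
\item At each other entry we now see $I_\tau E_\Gamma O_\tau\Delta$ followed by
  a kept piece, of head $\tau'\in\Gamma$. Insert $O_{\tau'}I_{\tau'}$ below
  $E_\Gamma$, then delete $I_{\tau'}O_\tau\Delta$. This leaves
  $I_\tau E_\Gamma O_{\tau'}$. All pieces inserted or deleted occur in
  $E_\Gamma$, so Fact~\ref{f:ps}(b) applies.
\end{enumerate}
Transform $t'$ in the same way.

Build a scheme with one choice, guarded by $E_\Gamma$, for each non-free
component $\Gamma$. This choice has one edge for each non-inner piece $p$ with
head $\tau'\in\Gamma$, leading to a tree of gates that spells $O_{\tau'}p$. A
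port of $p$ of type $\tau\in\Gamma'$ is filled with
$I_\tau E_{\Gamma'}O_\tau s_\tau$ if $\tau$ is free. Otherwise it leads through
$I_\tau$ to the choice of $\Gamma'$. The root piece is treated likewise and
provides the root. The graph is acyclic, since non-inner pieces lead to strictly
lower components. The two transformed trees come from full runs, so this is a
witness.
\end{proof}

\section{Deciding LT}\label{s:dec}

By Lemma~\ref{l:tame} we may assume, until the end of Section~\ref{s:min}, that
$L$ is $k$-tame. We take all guards with their port at depth greater than $k$.
We need some terminology and three lemmas before stating the structural
proposition.

A \emph{partial run} is obtained from a run by deleting some proper subtrees,
and the run is then a \emph{completion} of it. A partial run is \emph{full} if
it uses every edge. If one outgoing edge is fixed as a default at each choice,
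the \emph{default completion} takes this edge whenever a decision is missing. A
\emph{rearrangement} is the result of repeatedly exchanging the subtrees at two
visits of the same vertex. Visits keep their identity when they are moved.

\begin{lem}\label{l:value}
All completions of all rearrangements of a full partial run have the same value.
\end{lem}

\begin{proof}
Two completions of a full partial run $\pi$ differ by subruns starting at a
missing child of a gate or at a childless visit of a choice. By $(*)$ and
fullness, the $(k+1)$-types of these subruns also occur outside them. So
Fact~\ref{f:ps}(a) lets us replace them one by one. An exchange is a $k$-guarded
horizontal swap.
\end{proof}

Thus a full partial run has a value, and two full partial runs contained in a
common partial run have the same value.

Let $\pi$ be a full partial run of a scheme $S$. An edge $h$ is \emph{removable}
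in $\pi$ if it is used exactly once, and it leads from a choice $Y$ with at
least two outgoing edges to a constant with no other incoming edge. We write
$y_h$ for the visit of $Y$ that takes $h$. Deleting $h$ and its constant gives a
scheme $S-h$ and a full partial run $\pi-h$ of it. The edge $h$ is
\emph{sensitive} in $\pi$ if it is removable and $\pi-h$ and $\pi$ have
different values.

A \emph{region} of $\pi$ is the set of visits in a subtree of a rearrangement,
the root of the subtree not being a visit of a constant. A region
\emph{isolates} $y_h$ if it contains either $y_h$ and no other visit of $Y$, or
all visits of $Y$ except $y_h$. A set of regions is \emph{coherent at $h$} if
all its members contain $y_h$, or none does, or all of them isolate $y_h$. The
next lemma is a cut-and-paste argument of the fooling-set kind.

\begin{lem}\label{l:classes}
The regions of a full partial run can be split into at most $n^2$ classes, each
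of them coherent at every sensitive edge.
\end{lem}

\begin{proof}
Fix two systems of defaults that differ at every choice having two or more
edges. For each region fix a rearrangement realizing it. Classify the region by
the states of its subrun in the two default completions.

Let $U,U'$ be in the same class and let $h$ be sensitive, with
$y_h\in U\setminus U'$. It suffices to show that every other visit $z$ of the
same choice is in $U'\setminus U$. Suppose instead that $z\in U$ or
$z\notin U'$. Use the system of defaults that avoids $h$. Write the two
completed trees as $Cs$ and $C's'$, where $s$ and $s'$ correspond to $U$ and
$U'$ and have the same state.

The tree $C's$ has the value of $\pi$. It contains two copies of the subtree at
$y_h$, one in $C'$ and one in $s$. It also contains a copy of $z$, which is
neither above nor below the copy of $y_h$ in $C'$. The subtrees at $y_h$ and $z$
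start with the same guard. By Fact~\ref{f:ps}(a) we may replace the subtree at
$y_h$ in $C'$ by the subtree at $z$. Now put $s'$ back at the port of $C'$, and
also at the new copy of this port if $z$ was above it. The value is unchanged.
The result is a run of $S-h$ completing a rearrangement of $\pi-h$. So $h$ is
not sensitive, a contradiction.
\end{proof}

From now on $m=72\lceil\log n\rceil$.

\begin{lem}\label{l:wide}
In a full partial run, there are no $m$ visits of one vertex whose subtrees each
contain a visit $y_h$ with $h$ sensitive.
\end{lem}

\begin{proof}
Suppose that there are such subtrees $T_1,\dots,T_m$, with edges
$h_1,\dots,h_m$. They are disjoint. Some visit $u$ has $a$ of them below it,
with $m/3\leq a\leq2m/3$. Permuting the $T_i$ gives
$\binom ma\geq\binom m{m/3}\geq3^{m/3}$ regions rooted at $u$, which agree
outside the $T_i$.

Consider those of these regions that lie in one class of Lemma~\ref{l:classes}.
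Call $i$ \emph{variable} if some of them contain $T_i$ and some do not. For such
an $i$ they all isolate $y_{h_i}$. The choice left by $h_i$ has another visit,
which must then lie in some $T_j$ with $j\neq i$, and each of the regions
contains exactly one of $T_i$ and $T_j$. These constraints join the variable
indices into connected groups of size at least two, and one bit per group
determines the region. So the class contains at most $2^{m/2}$ of our regions.
Hence $3^{m/3}\leq n^22^{m/2}$, which is false because $3^{24}>4\cdot2^{36}$.
\end{proof}

For a set $W$ of vertices of a graph, let $\partial W$ be the set of edges with
exactly one end in $W$. A graph has \emph{width} at most $w$ if its vertex set
can be built from singletons by disjoint unions of two sets, with
$|\partial W|\leq w$ for every set $W$ used. This is the carving width
of~\cite{ST94}. All constants hidden in the following statement are absolute.

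\begin{prop}\label{p:structure}
If the tame language $L$ has a witness, then there is a scheme of width $\plog$
with two full partial runs $\pi,\pi'$ of different values such that:
\begin{enumerate}[(1)]
\item $\pi$ visits each vertex $O(\log^2n)$ times;
\item $\pi'$ has at most $n$ branches, and each ends with an edge that is
  removable in both $\pi$ and $\pi'$ and sensitive in one of them.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:upper} from Proposition~\ref{p:structure}]
Let $w$ be the bound on the width, which also bounds degrees. Let $K\geq2m$ be
the bound in~(1). A run is \emph{compact} if at most $K+1$ distinct subruns
start at each vertex. A partial run with at most $K$ visits per vertex has a
compact default completion. A \emph{certificate} is a scheme $S$ of width at
most $w$ together with one of the following.
\begin{enumerate}[(A)]
\item Two compact full runs with different values.
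\item A full partial run $\pi'$ with at most $n$ visits per vertex; edges
  $h_1,\dots,h_m$, removable in $\pi'$, that lie below $m$ distinct visits of
  one vertex $X$; a compact full run $\rho_0$ of $S$; and for each $i$ a compact
  full run $\rho_i$ of $S-h_i$ whose value differs from that of $\rho_0$.
\end{enumerate}

If $L$ is in LT, it has no witness, which excludes~(A). In case~(B), $\pi'$
would then have the value of $\rho_0$, and $\pi'-h_i$ that of $\rho_i$. All the
$h_i$ would be sensitive in $\pi'$, contradicting Lemma~\ref{l:wide}.

If $L$ is not in LT, apply Propositions~\ref{p:char} and~\ref{p:structure}. If
$\pi'$ has at most $K$ visits per vertex, we get~(A). Otherwise take $2m$ visits
of some vertex in $\pi'$ and a branch through each. By Lemma~\ref{l:wide}, at
least $m$ of their last edges $h_i$ are not sensitive in $\pi'$, and so they are
sensitive in $\pi$. Default completions of $\pi$ and of the $\pi-h_i$ give~(B).

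It remains to search for a certificate. We give each vertex $v$ a \emph{record}.
It contains the kind and the degrees of $v$, and marks telling whether $v$ is
the root, $X$, or the target of some $h_i$. For each compact run it lists the
distinct subruns at $v$. A subrun is given by its state, the edges it takes, and
the positions of its immediate subruns in the lists of the successors. In
case~(B) the record also gives, for each incident edge $e$, the number $x_e$ of
its uses in $\pi'$, and the indices $i$ such that $e$ is on the path of $\pi'$
from $X$ through $h_i$. Each edge is tagged with the records of its two ends and
its positions in them. Records and tags have $\plog$ bits.

We impose the following conditions, each of which concerns a single vertex and
the tags around it.
\begin{itemize}
\item The root lists one subrun for each run, with the required values. Any
  other vertex has an incoming edge, and each of its listed subruns is referred
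  to by a predecessor. Each run takes every edge, except that $\rho_i$ does not
  take $h_i$.
\item The vertex has a label producing the listed states. For a choice, we ask
  for a nonempty context that maps each input state to its output state and
  fixes each output state; an idempotent power of it is then a suitable guard.
  In all cases this is a reachability question in a product of $\plog$ copies of
  $\Aut$.
\item In case~(B), let $x_v$ be the sum of the $x_e$ over incoming edges, or $1$
  at the root. We require $x_e\geq1$, $x_v\leq n$ and $x_X\geq m$. At a gate
  each outgoing count is at most $x_v$, and at a choice their sum is. The ends
  of $h_i$ are as required for removability, and $x_{h_i}=1$. The edges with
  index $i$ form a path that starts at $X$ and ends with $h_i$. An edge $e$ has
  at most $x_e$ indices.
\end{itemize}
Conversely, an acyclic graph of width at most $w$ that satisfies these
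conditions and uses each required mark once describes a certificate. The runs
are read off the lists. We build $\pi'$ from the top: start the $m$ paths at
distinct visits of $X$, let each follow its edges, and distribute the remaining
uses of edges arbitrarily.

A \emph{fragment} is an acyclic graph of vertices satisfying the conditions, in
which some tagged edges are left dangling. Its \emph{summary} consists of the
list of dangling edges with their directions and tags, the reachability relation
between them, and the marks used. There are $2^{\plog}$ summaries with at most
$w$ dangling edges. When two disjoint fragments are joined along matching edges,
their summaries and the matching determine the new summary. They also determine
whether a cycle or a repeated mark is created. Starting from single vertices, we
close the set of summaries under the valid joins that leave at most $w$ dangling
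edges. A certificate exists iff we obtain a summary with all required marks and
no dangling edge. This takes time $2^{\plog}$.
\end{proof}

\section{Minimal witnesses}\label{s:min}

We now prove Proposition~\ref{p:structure}. Choose a witness $S$ with the fewest
edges leaving choices and, subject to this, with the fewest edges. By
duplicating constants we may assume that each has one incoming edge. Let $H$ be
the set of these edges.

\begin{lem}\label{l:reduced}
The scheme $S$ has the following properties.
\begin{enumerate}[(1)]
\item Every choice has at least two outgoing edges, and every edge of $H$ leaves
  a choice.
\item If a choice has exactly two outgoing edges, they are not both in $H$.
\item $|H|\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A choice with one edge could be made a gate. A constant below a gate could
be absorbed in its label.

(2) Suppose that $Y$, with guard $E$, has just two edges, leading to constants
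$c$ and $c'$. Duplicate gates until each has at most one incoming edge. This
keeps full runs full and adds no edge leaving a choice.

Assume that $Y$ now has two or more incoming edges. Rearrange a full run so that
some visit entered by the first takes $c$ and some visit entered by the second
takes $c'$. By Lemma~\ref{l:value} we may then let all visits entered by the
first take $c$, and all others $c'$. So $Y$ can be replaced by the constants
$Ec$ and $Ec'$.

Otherwise, since full runs visit $Y$ at least twice, going up from $Y$ through
gates we reach an edge $e$ leaving a choice. Replace $e$ and the tree of gates
below it by two copies, with $Ec$ and $Ec'$ in place of $Y$. In both cases we
obtain a witness with fewer edges leaving choices.

(3) Otherwise there are distinct $h,h'\in H$, with guards $E,E'$ and constants
$c,c'$, such that $Ec$ and $E'c'$ have the same state. Relabel $c'$ by $Ec$. As
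$E'$ is idempotent, no run changes its value. Every full run now contains a copy
of $Ec$ below $h'$. By Fact~\ref{f:ps}(a), each subrun that starts by taking $h$
can be replaced by the subrun at a visit of the same choice taking another edge.
So $S-h$, with this new label, is a smaller witness.
\end{proof}

\subsection{Partial runs with the same leaves}

To exploit minimality we must be able to delete the same edge from an accepted
and from a rejected partial run.

\begin{lem}\label{l:tight}
For each $b\in\{0,1\}$ there is a full partial run $\pi_b$ of value $b$ whose
branches end at pairwise distinct constants.
\end{lem}

The proof adapts the matching proof of Dilworth's theorem~\cite{Ful56}, and the
rotation of alternating cycles used for reconfiguring matchings~\cite{Ito11}.

\begin{proof}
For distinct edges $e,f$ of $S$, write $e>f$, and say that $f$ is below $e$, if
some path starting with $e$ contains $f$. A \emph{presentation} consists of the
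following data.
\begin{itemize}
\item A partial run $P$ with at least one edge, the \emph{trunk}. Let $R$ be the
  set of edges it does not use. The \emph{anchors} are the elements of $R$ and
  the last edge occurrences of the branches of $P$.
\item An injective map $\mu$ from $R$ to the anchors with $\mu(r)>r$, and for
  each $r\in R$ a path of $S$ from $\mu(r)$ to $r$, its \emph{link}.
\end{itemize}
The map $\mu$ arranges the anchors in \emph{chains}, one for each branch of $P$.
The last anchor of a chain is an \emph{end}. Extending each branch along the
links of its chain gives a full partial run, the \emph{realization}. Every full
partial run is a realization, with $R=\emptyset$.

If $r\in R$ is below an end $e$, a \emph{move} sets $\mu(r)=e$ and gives $r$ any
link from $e$. The former $\mu(r)$ becomes an end, so the move can be undone.
Moves preserve the value. Indeed, adding the new link and a copy of the rest of
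the chain below $e$ gives a partial run containing both realizations.

Fix a presentation of value $b$ with a smallest trunk. Let $\Ends$ be the set of
anchors that can be made ends by moves. Let $D$ be the set of edges that are
below an element of $\Ends$, and let $A=\Ends\setminus D$.

\begin{claim}
We have $D\subseteq R$ and $\Ends=A\cup D$. The elements of $A$ are distinct and
pairwise incomparable as edges. After any sequence of moves, each chain contains
exactly one of them.
\end{claim}

\begin{proof}
Let $e\in\Ends$, and let $\ell\neq e$ be an anchor in the trunk. Make $e$ an
end. If $e$ and $\ell$ were occurrences of the same edge, we could delete $e$
from the trunk. If $e>\ell$, we could delete $\ell$ from the trunk and reattach
its chain below $e$. Here $\ell$ joins $R$ if its edge no longer occurs in the
trunk. Otherwise it becomes part of the next link of its chain, or is dropped if
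there is none. Both operations preserve the value and shrink the trunk, so
neither case occurs. It follows that the elements of $\Ends$ are distinct edges
and that no edge of $D$ occurs in the trunk.

Take any presentation reached by moves, and $r\in D$. Further moves create an
end above $r$, after which $r$ can be moved. The first time $r$ is moved, the
present $\mu(r)$ becomes an end. Thus $\mu(r)\in\Ends$. Reading a chain upward
from its end, we therefore see elements of $\Ends\cap D$ and then an element of
$A$. As this element is not in $D$, the anchors above it are neither in $\Ends$
nor in $D$. Incomparability follows from the definition of $A$.
\end{proof}

\begin{claim}
The sets of edges $A$ and $D$ do not depend on $b$.
\end{claim}

\begin{proof}
Call the two versions $A_0$ and $A_1$. Incomparable edges occur on different
branches of any full partial run, and the realizations for $b$ have $|A_b|$
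branches. So $|A_0|=|A_1|$, and each branch of a realization for $0$ contains an
edge of $A_1$. Making $a\in A_0$ an end, we find $a'\in A_1$ with $a'\geq a$.
Symmetrically there is $a''\in A_0$ with $a''\geq a'$. Then $a''=a'=a$. Hence
$A_0=A_1$. Finally, $D$ is the set of edges below $A$.
\end{proof}

\begin{claim}
By moves, the presentation for $0$ can be given the same links on $D$ as the
presentation for $1$.
\end{claim}

\begin{proof}
Let $\mu$ and $\mu'$ be the two maps. Both send $D$ injectively into $A\cup D$,
and the ends are the elements of $A\cup D$ outside the image. Make as many links
agree as possible, and suppose that some $r\in D$ still has the wrong link. Then
$\mu'(r)$ is not an end, since otherwise a move would correct $r$. So
$\mu'(r)=\mu(r')$ for some $r'\in D$. The link of $r'$ is wrong as well, because
either $r'=r$ or $\mu'(r')\neq\mu'(r)$. Iterating gives a cycle
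$r_1,\dots,r_j$ of elements with wrong links, where $j\geq1$ and
$\mu'(r_i)=\mu(r_{i+1})$, indices being taken modulo $j$.

Perform a shortest sequence of moves that creates an end $e$ above some $r_i$.
It moves no element of the cycle. Move $r_i$ to $e$. Then give
$r_{i-1},r_{i-2},\dots$ and finally $r_i$ their correct links; each of these
moves creates the end needed by the next. The set of ends is now what it was
before $r_i$ was moved to $e$. So we can undo the initial sequence, restoring
its links. More links agree than before, a contradiction.
\end{proof}

The two realizations now continue by the same path below each $a\in A$. Complete
this path in the same way in both, and let $c_a$ be the resulting tree. Delete
the edges of $D$ from $S$, redirect each $a\in A$ to a new constant $c_a$, and
discard unreachable vertices. This gives a scheme. Indeed, the outgoing edges of
a vertex are either all in $D$ or all outside $D$, and an edge outside $A\cup D$
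is above an element of $A$, so its target loses no edge. Cut off below $A$, the
two realizations are full partial runs of the new scheme with values $0$ and
$1$. By minimality $D=\emptyset$. So the edges of $A$ lead to constants and are
the ends of the chains.
\end{proof}

Every $h\in H$ is now removable in both $\pi_0$ and $\pi_1$, and both have
$|H|\leq n$ branches. Let $Z\subseteq H$ have one or two elements. By
Lemma~\ref{l:reduced}, $S-Z$ is a scheme, and by minimality it is not a witness.
So $\pi_0-Z$ and $\pi_1-Z$ have a common value $f(Z)$. In particular $H$ is the
disjoint union of $H_0$ and $H_1$, where $H_b$ is the set of edges sensitive in
$\pi_b$. This gives item~(2) of Proposition~\ref{p:structure}, whichever of the
two partial runs is called $\pi'$.

\subsection{One of the partial runs is narrow}

\begin{lem}\label{l:narrow}
For some $b$, the partial run $\pi_b$ visits each vertex $O(\log^2n)$ times, and
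its regions can be split into $n^{O(\log n)}$ classes, each coherent at every
edge of $H$.
\end{lem}

\begin{proof}
Say that $h$ \emph{beats} $h'$ if $f(\{h,h'\})\neq f(\{h\})$. This means that
$h'$ is sensitive in both $\pi_0-h$ and $\pi_1-h$. For $h\in H_0$ and
$h'\in H_1$ we have $f(\{h\})\neq f(\{h'\})$, so one of them beats the other.

Hence, given nonempty subsets of $H_0$ and $H_1$, some element of one beats at
least half of the other. Starting from $H_0$ and $H_1$, repeatedly put such an
element in a set $T$ and discard the elements of the other subset that it beats.
After at most $2\log n+2$ steps one subset is empty, say that of $H_{1-b}$. Then
every edge of $H$ is sensitive in $\pi_b$ or in some $\pi_b-h$ with $h\in T$.

Apply Lemmas~\ref{l:classes} and~\ref{l:wide} to these $|T|+1$ partial runs.
They differ only by visits of constants, so their regions correspond. The common
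refinement of their classifications has at most $n^{2(|T|+1)}$ classes. Since
every branch of $\pi_b$ ends in $H$, each vertex has fewer than $(|T|+1)m$
visits.
\end{proof}

Let $\pi=\pi_b$ and $\pi'=\pi_{1-b}$. Only the width of $S$ remains to be
bounded. This is a purely combinatorial matter, which we now isolate.

A \emph{network} is a finite directed acyclic multigraph with five kinds of
vertices, given here with their in-degree and out-degree: one \emph{root}
$(0,1)$, \emph{leaves} $(1,0)$, \emph{relays} $(1,1)$, \emph{forks} $(1,2)$ and
\emph{switches} $(2,2)$. We require each leaf to be entered from a switch. A
\emph{setting} chooses at each switch a bijection between the incoming and the
outgoing edges. It turns the network into a tree. Given a setting and an edge
$e$ leaving a fork, the \emph{coloring of $e$} gives color $1$ to $e$ and to all
edges below it in this tree, and color $0$ to the others.

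A \emph{pattern} maps the leaves to $\{0,1,*\}$ in such a way that no switch has
two $*$-leaves. A coloring \emph{matches} the pattern if each $0$-leaf or
$1$-leaf is entered by an edge of that color, and the switch above each $*$-leaf
has outgoing edges of different colors.

\begin{prop}\label{p:network}
Suppose that a network has $N\geq2$ leaves and that there are $M$ patterns such
that every coloring, in every setting, matches one of them. Then the network has
width $O(\log^2(NM))$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:structure} from Proposition~\ref{p:network}]
Delete from $\pi$ the visits of constants and add a root above it. The visits
become relays, forks and leaves, the leaves being the $y_h$. For each vertex $v$
with $d\geq2$ visits, view the edges entering them as wires $1,\dots,d$. Insert
a switch across wires $i$ and $i+1$, successively for $i=1,\dots,d-1$. Every
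choice has at least two visits, so this is a network. It has at most $n$ leaves.

A setting gives a rearrangement of $\pi$, and a coloring gives a region. An edge
leaving a switch of $v$ has color $1$ iff the visit of $v$ to which it is routed
is in the region. To a class of Lemma~\ref{l:narrow} associate the following
pattern: $y_h$ gets $1$ if it is in all regions of the class, $0$ if it is in
none, and $*$ otherwise. By coherence, all regions of the class isolate its
$*$-leaves. If two visits $y_h,y_{h'}$ of one choice were both isolated, they
would be its only visits, contradicting Lemma~\ref{l:reduced}(2). So this is a
pattern, and the colorings of the class match it. By
Proposition~\ref{p:network}, the network has width $O(\log^4n)$.

The visits and switches of a vertex $v$ form a connected set $B_v$. Since $\pi$
is full, $B_u$ and $B_v$ are adjacent whenever the non-constant vertices $u,v$
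are adjacent in $S$. For the same reason $S$ has degree $O(\log^2n)$. Represent
each non-constant vertex by one of its visits, group each constant with its
choice, and restrict the decomposition of the network to the representatives. If
a set $W$ of the decomposition separates the representatives of adjacent
vertices $u,v$, then $\partial W$ has an edge inside $B_u\cup B_v$. One edge of
the network accounts in this way for $O(\log^2n)$ edges of $S$. So $S$ has width
$O(\log^6n)$.
\end{proof}

\section{The width of networks}\label{s:net}

We prove Proposition~\ref{p:network}. Choose the setting uniformly at random.
For an edge $e$ leaving a fork and a pattern $o$, let $p(e,o)$ be the
probability that the coloring of $e$ matches $o$. The key is that a likely
pattern has a small cut.

\begin{lem}\label{l:cut}
If $p=p(e,o)>0$, then every set of leaves that contains the $1$-leaves and
avoids the $0$-leaves of $o$ is the set of leaves of some vertex set $W$ with
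$|\partial W|=O(1+\log^2(1/p))$.
\end{lem}

The way we use it, by a union bound over cuts, is familiar from lower bounds for
read-once branching programs; see for instance~\cite{Raz16}.

\begin{proof}[Proof of Proposition~\ref{p:network} from Lemma~\ref{l:cut}]
The network has $N-1$ forks, so there are fewer than $2NM$ pairs $(e,o)$ with
$o$ among the given patterns. Hence there is a setting in which no pair with
$p(e,o)<1/(2NM)$ is matched. Fix it. The leaf sets of its subtrees form a binary
hierarchy. By Lemma~\ref{l:cut}, each of them is the set of leaves of some $W$
with $|\partial W|\leq w$, where $w=O(\log^2(NM))$.

We uncross these sets using the standard inequalities
\[
|\partial(W\cap W')|+|\partial(W\cup W')|\leq|\partial W|+|\partial W'|,\qquad
|\partial(W\setminus W')|+|\partial(W'\setminus W)|\leq|\partial W|+|\partial W'|.
\]
By the first, among the sets with leaf set $B$ and smallest boundary there is a
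least one, $W(B)$, and $B\subseteq B'$ implies $W(B)\subseteq W(B')$. By the
second, $W(B)$ and $W(B')$ are disjoint when $B$ and $B'$ are. For the set of
all leaves, use the whole vertex set instead.

Let $B$ have children $B_1,B_2$ in the hierarchy, and put
$R=W(B)\setminus(W(B_1)\cup W(B_2))$. It has no leaf and $|\partial R|\leq3w$.
Add its vertices to $W(B_1)\cup W(B_2)$ one at a time, in topological order. Let
$R'$ be the part of $R$ not yet added. Since $R'$ has no leaf, at least as many
edges leave it as enter it, and those that leave it leave $R$. So at most $3w$
edges enter $R'$, and all intermediate sets have boundary $O(w)$. When $B$ is a
single leaf, start from that leaf and argue in the same way.
\end{proof}

Two tools are needed for Lemma~\ref{l:cut}. A distribution on $\{0,1\}^d$ is
\emph{strongly Rayleigh} if its generating polynomial has no zero all of whose
coordinates have positive imaginary part. We only use the following properties.

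\begin{fact}[\cite{BBL09}]\label{f:sr}
Point masses are strongly Rayleigh. The property is preserved by products, by
taking marginals, by conditioning on the value of a coordinate, and by
exchanging two given coordinates with probability $1/2$. Strongly Rayleigh
distributions are negatively associated. In particular, for each $c\in\{0,1\}$,
the probability that all coordinates in a given set equal $c$ is at most the
product of the individual probabilities.
\end{fact}

The second tool bounds the total movement in an averaging process, in the spirit
of Chazelle's bounds on the total $s$-energy~\cite{Cha11}. Put $g(x)=x(1-x)$.

\begin{lem}\label{l:average}
Start with finitely many numbers $x_i\in\{0,1\}$ and perform finitely many
steps, each replacing two numbers $a\leq b$ by two copies of their mean. Let $V$
be the final value of $\sum_ig(x_i)$. Then, for some $\eta\in[1/3,2/3]$, at most
$156V^2$ steps have $a\leq\eta<b$.
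\end{lem}

\begin{proof}
Let $G(x,y)=g(x)g(y)(2-|x-y|)$ and $\Psi=\sum_{i<j}G(x_i,x_j)$. Initially
$\Psi=0$, and finally $\Psi\leq V^2$. The function $G$ is concave in $x$ on
$[0,1]$: for $x\neq y$ its second derivative is
$g(y)\bigl(-2(2-|x-y|)\pm2g'(x)\bigr)\leq0$, and its slope does not increase at
$x=y$. So a step does not decrease the sum of the terms involving exactly one of
$a,b$. If $c$ is their mean, then $g(a)g(b)\leq g(c)^2$, and therefore
$G(c,c)-G(a,b)\geq g(c)^2(b-a)$.

If $[a,b]$ meets $[1/3,2/3]$, then $g(c)\geq5/36$. The lengths of all such
intervals thus add up to at most $52V^2$. A uniformly random $\eta$ lies in at
most $156V^2$ of them on average.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cut}]
Cut $e$ into an upper half and a lower half. For each map $\varphi$ from the
forks to $\{0,1\}$, we color the edges at random, from the leaves upward, in a
fixed reverse topological order.
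\begin{itemize}
\item The upper half of $e$ gets $0$. The edge entering a $0$-leaf or a $1$-leaf
  gets that color.
\item The edge entering a $*$-leaf gets the color opposite to that of the other
  outgoing edge of its switch. We call such a switch \emph{special}.
\item Relays pass the color upward. Switches do so according to the random
  setting.
\item The edge entering a fork $F$ gets $\varphi(F)$, whatever the colors below.
\end{itemize}
Let $P(\varphi)$ be the probability that both outgoing edges of every fork $F$
get the color $\varphi(F)$. If the coloring of $e$ matches $o$, this event holds
for the map $\varphi$ given by that coloring. Hence
$p\leq\sum_\varphi P(\varphi)$.

Think of the colors as tokens moving upward. A fork stops two tokens and creates
one of a fixed color. The incoming edges of a special switch get $0$ and $1$ in
a uniformly random order, independently of what happened before. So we may say
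that a special switch stops one token, creates a $0$ and a $1$, and exchanges
them with probability $1/2$. In this description $*$-leaves create no token. The
process uses only operations listed in Fact~\ref{f:sr}. The joint law of all
tokens, stopped or not, is therefore strongly Rayleigh. This remains true if we
condition on the colors of tokens as they are stopped.

\begin{claim}
Some $\varphi$ has $P(\varphi)\geq p^2$.
\end{claim}

\begin{proof}
Fix $\varphi$ on the forks that precede $F$, and condition on their outgoing
edges having the colors given by $\varphi$. Let $p_{00},p_{01},p_{10},p_{11}$ be
the law of the two colors arriving at $F$. Negative correlation gives
$p_{00}p_{11}\leq p_{01}p_{10}$, and so
\[
(\sqrt{p_{00}}+\sqrt{p_{11}})^2\leq p_{00}+p_{11}+2\sqrt{p_{01}p_{10}}\leq1 .
\]
Now $P(\varphi)$ is the product, over the forks, of the relevant $p_{00}$ or
$p_{11}$. Induction on the forks gives $\sum_\varphi\sqrt{P(\varphi)}\leq1$.
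Hence $p\leq\sum_\varphi P(\varphi)\leq\max_\varphi\sqrt{P(\varphi)}$.
\end{proof}

Fix such a $\varphi$. Let $\theta(f)$ be the probability, without conditioning,
that the edge $f$ gets color $1$. If $f$ leaves a fork $F$, put
$\delta(f)=|\theta(f)-\varphi(F)|$. Apply the product bound of Fact~\ref{f:sr}
once to the forks with $\varphi(F)=0$ and once to the others. We obtain
$P(\varphi)^2\leq\prod_f(1-\delta(f))$, and therefore
\[
\sum_f\delta(f)\leq\Lambda,\qquad\text{where }\Lambda=4\ln(1/p).
\]

The expected colors of the tokens evolve as in Lemma~\ref{l:average}. Each
starts at $0$ or $1$, and each switch averages two of them. Let $V$ be the final
sum, and let $q$ be the number of special switches. No step decreases $\sum g$,
and a special switch increases it by $1/2$. So $V\geq q/2$. On the other hand,
the tokens stopped at forks contribute at most $\Lambda$, because
$g(\theta(f))\leq\delta(f)$. The other tokens stop at special switches, at the
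root or at the lower half of $e$, and contribute at most $1/4$ each. Thus
$V\leq\Lambda+(q+2)/4$. It follows that
\[
V\leq2\Lambda+1\qquad\text{and}\qquad q\leq4\Lambda+2 .
\]

Take $\eta$ from Lemma~\ref{l:average}. The two incoming edges of a switch have
the same $\theta$. Let $W$ consist of the non-root vertices whose incoming edges
have $\theta>\eta$, except that the $*$-leaves are placed as the statement
requires. Then $W$ has the right leaves. An edge $f\in\partial W$ is of one of
the following kinds.
\begin{itemize}
\item It is $e$, or it leaves the root or a special switch. There are at most
  $2q+2$ such edges.
\item It leaves a fork, and then $\delta(f)\geq1/3$. There are at most
  $3\Lambda$ such edges.
\item It leaves another switch, which then averages two numbers
  $a\leq\eta<b$. There are $O(V^2)$ such edges.
\end{itemize}
Hence $|\partial W|=O(1+\Lambda^2)$.
\end{proof}

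This completes the proof of Theorem~\ref{t:upper}.

\section{Lower bounds}\label{s:low}

The tame language outside LT given in~\cite[Section~6]{PS11} has three long
branches with distinct leaves, and asks whether two of them or only one is of a
certain kind. We connect many such triples in a cycle, so that none can change
unless all of them do. Whether the cycle closes will depend on a formula, laid
out on a grid in the usual way.

\subsection{Polynomial time is not sufficient}

Let $\psi$ be a 3-CNF formula with $c\geq2$ clauses and $r^2$ variables, split
into $r$ blocks of size $r$. A \emph{name} is an element of $\{0,1\}^r$. The
\emph{cells} form a grid with one row for each block and one column for each
clause. Number them row by row with the integers modulo $rc$.

For each cell $g$ and name $\nu$ we have letters $b_{g,\nu}$, $d_{g,\nu}$ and
$h_{g,1},h_{g,2},h_{g,3}$. When $g$ is the last cell of a row, all the letters
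$d_{g,\nu}$ are identified. There are two more letters, $a$ and $\#$. A word
stands for the tree whose leftmost branch spells it and whose other nodes are
leaves labeled $\#$. A \emph{string of $g$ with name $\nu$} is a word in
\[
b_{g,\nu}^+\,d_{e,\nu}^+\,h_{e,i},\qquad e\in\{g,g-1\},\quad i\in\{1,2,3\}.
\]
It is \emph{forward} if $e=g$ and \emph{backward} otherwise. A tree is
\emph{well formed} if it is a comb $a(w_1,a(w_2,\dots a(w_{3rc},\#)\dots))$ in
which:
\begin{enumerate}[(1)]
\item the $w_j$ list the cells column by column, with three strings of a common
  name for each cell;
\item the names in each column, read as an assignment, satisfy the clause of
  that column;
\item every letter $h_{g,i}$ occurs.
\end{enumerate}
The well-formed trees form a language in LT. Indeed, the comb and the names are
visible in the type of the root at depth $3rc$, the syntax of strings is checked
by $1$-types, and condition~(3) by labels.

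In a well-formed tree every $h_{g,i}$ occurs exactly once. If $p_g$ is the
number of forward strings of $g$, counting the letters $h_{g,i}$ gives
$p_g+(3-p_{g+1})=3$. So all the $p_g$ have a common value $p$. Let $L_\psi$ be
the set of well-formed trees with $p=2$.

\begin{lem}\label{l:sat}
$L_\psi$ is in LT iff $\psi$ is unsatisfiable.
\end{lem}

\begin{proof}
Suppose that $\psi$ is unsatisfiable. By~(2), every well-formed tree has two
cells $g,g+1$ in the same row with different names $\nu,\nu'$. Then $p$ is the
number of indices $i$ such that $h_{g,i}$ occurs with parent $d_{g,\nu}$. The
cell $g$ and the name $\nu$ can be read from the type of the root, and $p$ can
then be read from the set of $1$-types. So $L_\psi$ is in LT.

Suppose that $\psi$ is satisfiable, and fix $k$. Name each row by the
corresponding block of a satisfying assignment. The forward strings of $g$ and
the backward strings of $g+1$ then use the same $d$-letter. Build two
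well-formed trees, with $p=2$ and $p=1$, in which all runs of $b$-letters and of
$d$-letters have length $k+1$. No $k$-type sees both an $a$ and a $d$-letter, or
both a $b$-letter and an $h$-letter. In both trees, each cell has a forward and
a backward string, and each $h$-letter occurs. So the trees are
$\simeq_k$-equivalent, and only the first is in $L_\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
A deterministic automaton for $L_\psi$ parses each string and then climbs the
comb. It stores its position, the name and the number of forward strings of the
current cell, and whether the current clause is already satisfied. For~(3) it
checks that no $h$-letter is repeated. For this it stores the set of letters
$h_{g,i}$ seen so far, but only for those $g$ such that some, and not all, of
the six strings of $g$ and $g+1$ have been read. Since cells are read column by
column, there are $O(r)$ such $g$ at any time: a bounded number inside each row,
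and the last cell of each row.

The automaton thus has size $2^{O(r)}c^{O(1)}$ and can be built within that
time. After removing repeated clauses $c=O(r^6)$, so $n=2^{O(r)}$. By
Lemma~\ref{l:sat}, an algorithm running in time $n^{o(\log n)}$ would decide
satisfiability in time $2^{o(r^2)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:nta}]
For the upper bound, determinize and apply Theorem~\ref{t:upper}. For hardness
we use the standard reduction from universality, which is
EXPTIME-hard~\cite{Sei90}. Given a language $L_0$, let $L$ consist of the trees
$a(s,s')$, with $a$ any letter, such that $s\in L_0$ or $s'$ has an even number
of leaves. If $L_0$ is universal, then $L$ is in LT. Otherwise fix
$s\notin L_0$. For each $k$, two long enough uniformly labeled combs $s',s''$
whose lengths differ by one give $a(s,s')\simeq_ka(s,s'')$, and exactly one of
these trees is in $L$.
\end{proof}

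\subsection{Finitely many conditions are not sufficient}

The question in~\cite{PS11} about conditions resembling tameness is informal. We
make it precise as follows. A \emph{guarded rule} consists of two finite terms,
built from variables of fixed arities, and a list of pairs of positions in these
terms. Variables may be repeated. An \emph{instance} substitutes a tree with $j$
ports for each variable of arity $j$. It is \emph{$k$-guarded} if the subtrees
at each listed pair of positions have the same root $k$-type. A language
\emph{satisfies} the rule if, for some $k$, the two sides of every $k$-guarded
instance have the same value. The four operations defining tameness are guarded
rules.

\begin{thm}\label{t:rules}
No finite set of guarded rules is satisfied, over all finite alphabets, by
exactly those regular languages that are in LT.
\end{thm}

\begin{proof}
Take finitely many rules satisfied by all languages in LT, and let $\ell$ bound
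the number of nodes of their terms. In each rule the same variables occur on
both sides. Otherwise, substitute for all variables trees whose first $k+1$
levels are complete and labeled $a$, using a letter $b$ only inside one variable
that occurs on a single side. These instances are $k$-guarded, and they show
that the language ``$b$ occurs'' violates the rule.

Let $r=1$ and let $\psi$ consist of $c>2\ell$ copies of a satisfiable clause. By
Lemma~\ref{l:sat}, $L_\psi$ is not in LT. We show that it satisfies each rule.
The language of well-formed trees does. So, for large $k$, we need only consider
$k$-guarded instances with two well-formed sides.

A \emph{junction} is a $b$-letter together with a child that is a $d$-letter.
Each string has one junction, which shows whether it is forward. A variable
whose tree contains an $h$-letter occurs exactly once on each side, so the
junctions inside it contribute equally to both sides. On either side, at most
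$\ell$ junctions straddle two occurrences of variables. Every remaining junction
lies inside an occurrence without $h$-letters, and hence above a port of that
occurrence, with different junctions above different ports. There are at most
$\ell$ of those as well.

The numbers of forward strings on the two sides thus differ by at most
$2\ell<c$. Both are of the form $pc$, so they are equal, and the two sides have
the same value.
\end{proof}

\section{Discussion}

\paragraph{Complexity.}
For deterministic automata over binary trees, deciding LT takes quasi-polynomial
time and, under ETH, no less. In particular the problem is not NP-hard unless
all of NP can be solved in quasi-polynomial time. Proposition~\ref{p:char} can
be read as a characterization of LT by tameness and an infinite family of
identities, one for each pair of full runs of a scheme. Theorem~\ref{t:rules}
shows that this family cannot be replaced by finitely many guarded rules.

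\paragraph{Open problems.}
The two bounds do not match in the exponent of the logarithm, which we have not
tried to optimize. We do not know whether time $n^{O(\log n)}$ suffices. Our
algorithm avoids computing the radius of the neighborhoods, so it does not
improve the doubly exponential bound of~\cite{PS11} on that radius. Finally, we
have not treated the class ALT of unranked unordered trees from the same paper.

\begin{thebibliography}{99}

\bibitem{BS09} M.~Benedikt and L.~Segoufin.
Regular tree languages definable in FO and in FO$_{mod}$.
\emph{ACM Trans. Comput. Log.} 11(1), 2009.

\bibitem{BBL09} J.~Borcea, P.~Br\"and\'en and T.~M. Liggett.
Negative dependence and the geometry of polynomials.
\emph{J. Amer. Math. Soc.} 22, 2009. arXiv:0707.2340.

\bibitem{BS73} J.~A. Brzozowski and I.~Simon.
Characterizations of locally testable events.
\emph{Discrete Math.} 4, 1973.

\bibitem{Cha11} B.~Chazelle.
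The total $s$-energy of a multiagent system.
\emph{SIAM J. Control Optim.} 49, 2011.

\bibitem{Ful56} D.~R. Fulkerson.
Note on Dilworth's decomposition theorem for partially ordered sets.
\emph{Proc. Amer. Math. Soc.} 7, 1956.

\bibitem{IP01} R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. System Sci.} 62, 2001.

\bibitem{Ito11} T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou,
M.~Sideri, R.~Uehara and Y.~Uno.
On the complexity of reconfiguration problems.
\emph{Theoret. Comput. Sci.} 412, 2011.

\bibitem{KMM91} S.~M. Kim, R.~McNaughton and R.~McCloskey.
A polynomial time algorithm for the local testability problem of deterministic
finite automata. \emph{IEEE Trans. Comput.} 40, 1991.

\bibitem{McN74} R.~McNaughton.
Algebraic decision procedures for local testability.
\emph{Math. Systems Theory} 8, 1974.

\bibitem{PS11} T.~Place and L.~Segoufin.
A decidable characterization of locally testable tree languages.
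\emph{Log. Methods Comput. Sci.} 7(4:03), 2011. arXiv:1109.5851.

\bibitem{Raz16} I.~Razgon.
On the read-once property of branching programs and CNFs of bounded treewidth.
\emph{Algorithmica} 75, 2016.

\bibitem{Sei90} H.~Seidl.
Deciding equivalence of finite tree automata.
\emph{SIAM J. Comput.} 19, 1990.

\bibitem{ST94} P.~D. Seymour and R.~Thomas.
Call routing and the ratcatcher.
\emph{Combinatorica} 14, 1994.

\bibitem{Str85} H.~Straubing.
Finite semigroup varieties of the form $\mathbf V*\mathbf D$.
\emph{J. Pure Appl. Algebra} 36, 1985.

\bibitem{Str18} H.~Straubing.
Forest categories. arXiv:1801.04337, 2018.

\end{thebibliography}
\end{document}
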